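# Taking Turns: Asymptotically Perfect Multiway Online Correlated Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Online correlated selection (OCS)* picks one element from each arriving subset while trying not to pass over any element many times in a row. It is the main tool for edge-weighted online bipartite matching. An ideal $n$-way OCS would behave like a round robin, missing an element in $k$ consecutive appearances with probability only $\max(1-k/n,0)$. How close can an online algorithm come to this ideal when the subsets change adversarially?

We give an $n$-way OCS that comes within $O(1/\sqrt n)$ of the ideal on every consecutive subsequence, and we show that this order is optimal. The algorithm reacts to its own past choices, yet the states of the elements are exactly independent after every timestep. We then obtain the optimal ratio $1-1/e$, up to a vanishing error, for edge-weighted online matching with unit capacities whenever the graph has many edge-disjoint near-optimal matchings. This extends the classical large-capacity theorem to markets without identical copies. We do not improve the worst-case ratio over all graphs.

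## 1 Introduction

In *online correlated selection (OCS)*, subsets of a ground set arrive one at a time, and one element of each must be chosen on the spot. An *$n$-way OCS* handles subsets of size $n$. Consider $k$ consecutive appearances of an element. Independent uniform choices miss it with probability $(1-1/n)^k$, which is about $1/e$ at $k=n$. If the same subset arrived every time, a round robin with a random start would miss it with probability $(1-k/n)^+$, where $z^+:=\max(z,0)$, and no rule could do better for all elements. We call this ideal *perfect* negative correlation.

Fahrbach, Huang, Tao, and Zadimoghaddam [7] introduced two-way OCS to beat the ratio $1/2$ for edge-weighted online bipartite matching. Shin and An [15] constructed a three-way OCS, and Blanc and Charikar [2] treated every $n$. The latter also observed that perfect negative correlation, although impossible, corresponds to the ratio $1-1/e$, which no algorithm can exceed. Two questions follow. How nearly perfect can a multiway OCS be? And when is $1-1/e$ attainable with edge weights and unit capacities?

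We settle the first question up to a constant factor in the error. Our algorithm gives each element a random *phase* in $(0,1)$, which represents the time left until its turn. At each timestep, the elements of the subset race toward phase zero. The winner is chosen and sent to the back, a short random gap is opened behind it, and the other elements advance.

The difficulty with such a rule is that elements that have competed become correlated, and the input can bring them together again. Our rule is designed so that opening the gap is the race run in reverse. As a result, the phases remain exactly independent and uniform. In Section 3, we use this to split the progress of an element into two martingales, one running forward in time and the other backward.

**Theorem 1 (simplified).** *For every $n$, there is an $n$-way OCS that misses any given element in any given $k$ consecutive appearances with probability at most*
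$$\left(1-\frac kn\right)^+ +\frac{6}{\sqrt n}.$$
*For even $n$, no $n$-way OCS achieves this with $1/(7\sqrt n)$ in place of $6/\sqrt n$.*

With edge weights, the appearances that matter at a given weight level need not be consecutive. Section 4 handles this case with an algorithm that also reads the weights.

Section 5 turns to matching. Let $\mathsf{OPT}_d$ be the maximum of $w(H)/d$ over subgraphs $H$ of maximum degree at most $d$. Thus $\mathsf{OPT}_1=\mathsf{OPT}$. If the graph has $d$ edge-disjoint matchings of weight at least $(1-\epsilon)\mathsf{OPT}$ each, then $\mathsf{OPT}_d\ge(1-\epsilon)\mathsf{OPT}$.

**Theorem 2.** *For every $d\ge2$, there is a randomized algorithm for edge-weighted online bipartite matching with free disposal such that*
$$\mathbb E[\mathsf{ALG}]\ge\left(1-\frac1e-O\!\left(\Big(\frac{\log d}{d}\Big)^{1/4}\right)\right)\mathsf{OPT}_d .$$
*If the edges of each offline vertex arrive in nondecreasing order of weight, an error of $O(1/d)$ is achievable. For every $d$, even on instances with $\mathsf{OPT}_d=\mathsf{OPT}$, no randomized algorithm has a ratio above $1-1/e$, and no deterministic algorithm has a ratio above $1/2$.*

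Feldman et al. [9] obtained $1-1/e-O(1/d)$ when every offline vertex has capacity $d$, that is, comes in $d$ identical copies. Joining each online vertex to all copies of its optimal partner shows that $\mathsf{OPT}_d=\mathsf{OPT}$ in that model. Theorem 2 shows that the copies are not needed: it suffices that the optimum can be spread over many edges.

This falls short of a full answer to the second question. Our error terms are useful only for large $d$. For $d=1$, the best ratio remains between $0.6$ [8] and $1-1/e$.

### 1.1 Related Work

Karp, Vazirani, and Vazirani [12] obtained the optimal ratio $1-1/e$ for unweighted graphs, and Aggarwal et al. [1] extended it to vertex weights. For edge weights with free disposal, OCS led to the ratios $0.5086$ [7], $0.5093$ [15], $0.519$ [10], and $0.5368$ [2]. Gao et al. [10] also studied multiway *semi-OCS*, whose guarantee concerns only prefixes of the input.

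Cohen and Wajc [5] obtained the ratio $1-O(\sqrt{\log d/d})$ on unweighted $d$-regular graphs. Our lower bound for OCS follows their hardness argument. Blikstad et al. [3] round fractional matchings with small entries almost without loss. In both works, an element has total mass at most one. In OCS, the total mass is unbounded and the subsequence of interest may start anywhere. Section 4 applies our OCS only to elements of total mass at most one, so the rounding of [3] could be used there at some cost in the error. The new ingredient of that section is the reduction itself.

Our independence lemma is in the spirit of Burke's theorem on queues [4]. Liu, Sah, and Sawhney [13] used an exactly stationary state distribution for online discrepancy. The use of a forward and a backward martingale goes back to Lyons and Zheng [14]. The primal-dual analysis in Appendix A adapts [9, 6, 2].

**Recent related works.** Huang, Patton, Yang, and Zhao [11] obtained the ratio $0.556$ with exponential races in which each element generates its clocks independently of the others. Our races differ in that their outcomes feed back into all the competitors' states. Farhadi and Hajiaghayi [8] obtained $0.556$ and, in a later version, $0.6$. To our knowledge, $0.6$ was also the best ratio known on the instances covered by Theorem 2.

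## 2 Preliminaries

All inputs are finite and are fixed independently of the algorithm's random choices. Our algorithms use exact real arithmetic. An *exponential* random variable always has mean one.

**Definition 3 (Multiway OCS).** At timestep $j$, a multiway OCS receives *masses* $x_{u,j}\ge0$ with $\sum_u x_{u,j}=1$, and irrevocably chooses an element of positive mass. In an $n$-way OCS, every positive mass equals $1/n$. A *window* is a set of consecutive timesteps.

If the masses sum to less than one, we give the remainder to a dummy element.

In *edge-weighted online bipartite matching with free disposal*, the offline vertices are known in advance. Each online vertex $v$ arrives with its edge weights $w_{uv}>0$ and is immediately assigned to at most one neighbor $u$. Each offline vertex earns the largest weight assigned to it, and $\mathsf{ALG}$ denotes the total earned. The maximum weight of a matching is $\mathsf{OPT}$.

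We will use the following standard fact in both directions.

**Lemma 4 (Exponential race).** *Let $x$ be a probability vector with positive entries. For a positive vector $R$ without ties in $R_u/x_u$, let $T:=\min_u R_u/x_u$, let $u^*$ attain the minimum, and let $\widehat R_u:=R_u-x_uT$. The following are equivalent.*

1. *The $R_u$ are independent exponentials.*
2. *$T$ is an exponential independent of $(u^*,\widehat R)$; $\Pr[u^*=u]=x_u$; and, given $u^*$, the $\widehat R_u$ with $u\ne u^*$ are independent exponentials.*

*Proof.* The map $R\mapsto(T,u^*,\widehat R)$ has inverse $R_u=\widehat R_u+x_uT$, where $\widehat R_{u^*}=0$. The Jacobian of the inverse is $x_{u^*}$, and $\sum_uR_u=T+\sum_u\widehat R_u$. Hence the density $e^{-\sum_u R_u}$ corresponds to the density $x_{u^*}e^{-T}\prod_{u\ne u^*}e^{-\widehat R_u}$. ∎

## 3 Multiway Online Correlated Selection

### 3.1 Algorithm

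Each element $u$ has a phase $r_u$. The initial phases are independent and uniform on $(0,1)$. Given masses $x_u$, the algorithm performs the following steps on the elements of positive mass.

1. **Race.** Compute $T:=\min_u\frac{-\ln(1-r_u)}{x_u}$ and choose the element $u^*$ attaining the minimum.
2. **Advance.** Set $\widehat r_{u^*}:=1$. For $u\ne u^*$, set $\widehat r_u:=1-(1-r_u)e^{x_uT}$.
3. **Open a gap.** Draw one fresh exponential $G$, shared by all elements, and set $r_u:=\widehat r_u\,e^{-x_uG}$.

An element of zero mass keeps its phase, and we put $\widehat r_u:=r_u$ for it. Ties have probability zero.

### 3.2 Overview of the Analysis

This section establishes the following bound.

**Theorem 5.** *At every timestep, each element is chosen with probability equal to its mass. Suppose an element has masses $x_1,\dots,x_k$ in a window. Let $y:=\sum_jx_j$, and let $\sigma\in(0,1/5]$ satisfy $\sum_jx_j^2\le\sigma^2$. The probability that the element is never chosen in the window is at most*
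$$(1-y)^++6\sigma\,e^{-|1-y|/(4\sigma)}.$$

The first half of Theorem 1 follows. It is trivial for $n<36$. For larger $n$, we may assume $k\le n$ by shortening the window, and take $\sigma=1/\sqrt n$.

Consider an element with phase $r$ and small mass $x$ that loses a race. Step 2 lowers its phase by about $(1-r)xT$, and Step 3 lowers it by about $rxG$. Both $T$ and $G$ have mean one, so the phase drops by about $x$ on average. The element should therefore be chosen once per unit of mass.

We must show that the fluctuations do not add up coherently. A gap opened now may determine a later race time, so the two kinds of fluctuation are not independent. However, each gap is independent of the past, and each race time is independent of the future (Lemma 6). We can thus bound the two kinds separately (Lemma 8) and combine them by the Cauchy–Schwarz inequality.

### 3.3 The Phases Stay Independent

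We attach a subscript $j$ to the variables of timestep $j$. Let $\mathcal P_j$ be the $\sigma$-algebra generated by the initial phases and by the gaps $G_l$ with $l<j$. It determines everything up to and including Step 2 of timestep $j$. Let $\mathcal Q_j$ be generated by $u_j^*$, the vector $\widehat r_j$, and the gaps $G_l$ with $l\ge j$. It determines everything from Step 3 of timestep $j$ onward.

**Lemma 6.** *After every timestep, the phases are independent and uniform on $(0,1)$. Moreover, for every $j$:*

1. *$\Pr[u_j^*=u]=x_{u,j}$;*
2. *$G_j$ is an exponential independent of $\mathcal P_j$;*
3. *$T_j$ is an exponential independent of $\mathcal Q_j$.*

*Proof.* We use induction on $j$. Elements of zero mass are untouched and independent of the others, so we ignore them.

Before timestep $j$, the variables $R_u:=-\ln(1-r_u)$ are independent exponentials. Step 2 sets $\widehat r_u=1-e^{-\widehat R_u}$ for every loser $u$. By Lemma 4, Item 1 holds, $T_j$ is an exponential independent of $(u_j^*,\widehat r_j)$, and, given the winner, the losers' values $\widehat r_u$ are independent and uniform. The gaps $G_l$ with $l\ge j$ are independent of $\mathcal P_j$, which gives Items 2 and 3.

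Now $-\ln\widehat r_u$ is zero for the winner, and these values are independent exponentials for the losers. So $(G_j,u_j^*,-\ln\widehat r_j)$ has the distribution in the second statement of Lemma 4. By that lemma, the variables $-\ln\widehat r_u+x_uG_j$ are independent exponentials. They are the negated logarithms of the new phases. ∎

### 3.4 Counting the Choices

Fix an element $u$ and a window, and number its timesteps $1,\dots,k$. We drop the subscript $u$. Let $r_0$ be the phase of $u$ before the window, and $r_j$ its phase after timestep $j$. Let $W_j$ indicate that $u$ is chosen at timestep $j$, and put $N:=\sum_jW_j$. Define
$$a_j:=\widehat r_j,\qquad b_j:=1-\widehat r_j+W_j,\qquad \mu_j:=\frac{x_j}{1+x_j}.$$
Both $a_j$ and $b_j$ lie in $[0,1]$ and are measurable with respect to both $\mathcal P_j$ and $\mathcal Q_j$. Also, $\mu_j$ is the mean of $1-e^{-x_jG_j}$ and of $1-e^{-x_jT_j}$. Let
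$$A:=\sum_ja_j\left(1-e^{-x_jG_j}-\mu_j\right),\qquad B:=\sum_jb_j\left(1-e^{-x_jT_j}-\mu_j\right).$$

**Lemma 7.** *With $D:=r_k-r_0+A+B$, we have*
$$\sum_j\frac{W_j}{1+x_j}=\sum_j\mu_j+D. \tag{1}$$

*Proof.* Whether or not $u$ wins, $r_j=a_je^{-x_jG_j}$ and $1-r_{j-1}=b_je^{-x_jT_j}$. Adding these equations and using $a_j+b_j=1+W_j$ gives
$$W_j=r_j-r_{j-1}+a_j\left(1-e^{-x_jG_j}\right)+b_j\left(1-e^{-x_jT_j}\right).$$
Subtract $\mu_j(a_j+b_j)=\mu_j(1+W_j)$ from both sides, use $1-\mu_j=1/(1+x_j)$, and sum over $j$. ∎

**Lemma 8.** *Let $\lambda:=1/(4\sigma)$. For either choice of sign, $\mathbb E\big[e^{-\lambda(1\pm D)}\big]\le2\sqrt e\,\sigma$.*

*Proof.* Let $G$ be an exponential, $X:=1-e^{-xG}$, and $\mu:=\mathbb E[X]$. Suppose $|t|x\le1/2$. We have $|tX|\le|t|xG$ and $e^z-1-z\le e^{|z|}-1-|z|$, where the right side increases with $|z|$. Therefore
$$\mathbb E[e^{tX}]\le1+t\mu+\frac{t^2x^2}{1-|t|x}\le e^{t\mu+2t^2x^2}. \tag{2}$$
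Since $x_j\le\sigma$, this applies with $x=x_j$ whenever $|t|\le2\lambda$.

For $A$, condition successively on $\mathcal P_k,\mathcal P_{k-1},\dots,\mathcal P_1$. Given $\mathcal P_j$, the phase $r_0$, the coefficient $a_j$, and all earlier terms of $A$ are fixed, while $G_j$ is an exponential. For $B$, condition successively on $\mathcal Q_1,\mathcal Q_2,\dots,\mathcal Q_k$. Given $\mathcal Q_j$, the phase $r_k$, the coefficient $b_j$, and all later terms of $B$ are fixed, while $T_j$ is an exponential. Applying (2) at each step and using $8\lambda^2\sigma^2=1/2$, we obtain
$$\mathbb E\big[e^{\pm2\lambda A}\mid r_0\big]\le\sqrt e,\qquad \mathbb E\big[e^{\pm2\lambda B}\mid r_k\big]\le\sqrt e .$$

A uniform variable $U$ satisfies $\mathbb E[e^{-2\lambda U}]\le1/(2\lambda)=2\sigma$. Write $1+D=(1-r_0+A)+(r_k+B)$. The Cauchy–Schwarz inequality gives
$$\mathbb E\big[e^{-\lambda(1+D)}\big]\le\sqrt{\mathbb E\big[e^{-2\lambda(1-r_0+A)}\big]\,\mathbb E\big[e^{-2\lambda(r_k+B)}\big]}\le2\sqrt e\,\sigma .$$
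The other sign is identical, using $1-D=(r_0-A)+(1-r_k-B)$. ∎

*Proof of Theorem 5.* The claim about marginals is Item 1 of Lemma 6. Note that $y-\sigma^2\le\sum_j\mu_j\le y$.

Suppose first that $y\ge1$. If $N=0$, then (1) gives $1+D\le1-y+\sigma^2$. By Markov's inequality and Lemma 8,
$$\Pr[N=0]\le2\sqrt e\,\sigma\,e^{\lambda(1-y+\sigma^2)}\le6\sigma e^{-\lambda(y-1)}.$$

Now suppose that $y<1$. Since $\mathbb E[N]=y$, we have
$$\Pr[N=0]=1-y+\mathbb E[(N-1)^+].$$
Because $\sigma\le1/5$, we have $\lambda\ge1+\sigma$. For $N\ge2$, this implies $N-1\le e^{N-2}\le e^{\lambda(N-2)/(1+\sigma)}$. Moreover, (1) gives
$$\frac{N-2}{1+\sigma}\le\sum_j\frac{W_j}{1+x_j}-2+2\sigma\le(y-1)+2\sigma-(1-D).$$
By Lemma 8,
$$\mathbb E[(N-1)^+]\le e^{\lambda(y-1)}\cdot\sqrt e\cdot2\sqrt e\,\sigma\le6\sigma e^{-\lambda(1-y)}.\qquad∎$$

### 3.5 Optimality

We prove the second half of Theorem 1. Let $n$ be even. Take $n$ disjoint groups of $n$ elements, and present each group $n/2$ times. Then pick one uniformly random element from each group, and present the resulting set $S$ another $n/2$ times. Each element of $S$ appears $n$ times in total.

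Condition on the choices made in the first stage. At least half of each group is still unchosen, so the number of unchosen elements in $S$ stochastically dominates $\mathrm{Bin}(n,1/2)$. The second stage chooses at most $n/2$ of them.

Let $Y$ be a sum of $n$ independent uniform signs. The expected number of elements of $S$ that are never chosen is at least
$$\mathbb E\big[(\mathrm{Bin}(n,\tfrac12)-\tfrac n2)^+\big]=\frac{\mathbb E|Y|}4\ge\frac{\mathbb E[Y^2]^{3/2}}{4\,\mathbb E[Y^4]^{1/2}}\ge\frac{\sqrt n}{4\sqrt3},$$
where the first inequality is Hölder's. Hence, for some fixed $S$, some element of $S$ is missed with probability at least $1/(4\sqrt{3n})>1/(7\sqrt n)$. ∎

## 4 General Bound

The guarantees of [7, 15, 2] multiply over disjoint consecutive subsequences. A nearly perfect OCS cannot have this property. To see this, let $n$ be even and present the same $n$-set $3n/2$ times. Suppose each element is missed in each window of length $n$ with probability at most $\delta$.

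In such a window, at most $2\delta n$ elements in expectation are chosen a number of times other than one. At least $n/2$ elements are missed in the first third of the input. Such an element is also missed in the last third, provided it is chosen exactly once in each of the first and last windows of length $n$. So some element is missed in both outer thirds with probability at least $1/2-4\delta$. A product of nearly perfect bounds would give about $1/4$.

We therefore let the algorithm read the weights. At each timestep, it receives a *shortlist* of at most $d$ elements, each with a positive weight, and chooses at most one of them. The *value* of $u$ is the largest weight that $u$ had at a timestep where it was chosen, or zero if there is none. Let $\mathsf{top}_d(u)$ be the sum of the $d$ largest weights of $u$, or of all its weights if there are fewer than $d$.

**Theorem 9.** *Let $\eta:=(\ln d/d)^{1/4}$. There is an online algorithm under which every element $u$ has expected value at least $(1-O(\eta))\,\mathsf{top}_d(u)/d$.*

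We may assume that $d$ is sufficiently large. Put $m:=\lceil\sqrt{d\ln d}\,\rceil$ and $b:=\lceil d/m\rceil$. Then $1/\sqrt b=O(\eta)$ and $d\le mb\le(1+O(\eta))d$. Round all weights down to integer powers of $1+\eta$. This loses at most a factor $1+\eta$, and all weights below are the rounded ones.

**Forming batches.** For each element and each weight, cut the appearances with that weight into successive *batches* of $b$ appearances. Only the last batch of each weight can be incomplete.

Each element has $m$ *slots*. When the first appearance of a batch arrives, the batch takes an empty slot if there is one. Otherwise, it replaces the lightest occupant if that occupant is strictly lighter, and receives no slot if not. These decisions are deterministic.

**Choosing an element.** Each element $u$ independently draws a uniformly random slot $z_u$ in advance. A batch of $u$ is *active* if it was placed in slot $z_u$, even if it is replaced later.

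At timestep $j$, let $Z_j$ be the number of shortlisted elements whose current appearance belongs to an active batch. Give each of these batches mass $1/\max(b,Z_j)$, and run the OCS of Section 3 with the batches as its ground set. If the OCS chooses a batch, choose the element that owns it.

Fix an element $u$. Let $\Sigma$ be the total weight of the appearances in the batches that occupy its slots at the end.

**Lemma 10.** $\Sigma\ge(1-O(\eta))\,\mathsf{top}_d(u)$.

*Proof.* If a slot is empty at the end, every batch occupies a slot and the claim is immediate. Otherwise, let $\tau$ be the weight of the lightest final occupant. Once all slots are filled, the lightest occupant's weight never decreases. Hence every batch outside the slots has weight at most $\tau$.

Let $I$ be the number of incomplete final occupants. The final occupants contain at least $(m-I)b\ge d-Ib$ appearances, so
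$$\mathsf{top}_d(u)\le\Sigma+\min(Ib,d)\,\tau .$$
Let $K:=\lceil2\ln d/\ln(1+\eta)\rceil$, and note that $K/m=O(\eta)$.

If $I\le K$, then $\Sigma\ge(m-K)b\tau$, so $Ib\tau\le\frac K{m-K}\Sigma=O(\eta)\Sigma$. If $I>K$, recall that incomplete batches have distinct weights. One of the occupants then has weight at least $(1+\eta)^K\tau\ge d^2\tau$, so $d\tau\le\Sigma/d$. ∎

**Lemma 11.** *Let $C$ be a batch of $u$ that receives a slot. Conditioned on $C$ being active, the OCS chooses $C$ at least once with probability at least $(1-O(\eta))|C|/b$.*

*Proof.* First condition on all the random slots, with $C$ active. The input to the OCS is then fixed. The total mass $y=\sum_{j\in C}1/\max(b,Z_j)$ of $C$ lies in $[1/d,1]$, and its squared masses sum to at most $1/b$. By Theorem 5 with $\sigma=1/\sqrt b$, the batch is chosen with probability at least
$$y-6\sigma e^{-(1-y)/(4\sigma)}.$$
The error term is at most $12\sigma y$. This is clear if $y\ge1/2$. If $y<1/2$, it follows from $e^{-\sqrt b/8}\le1/d\le y$, which holds for large $d$.

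Now average over the random slots of the other elements. For $j\in C$, the variable $Z_j-1$ is a sum of at most $d$ independent indicators, each of mean at most $1/m$. Its mean and variance are at most $b$, so $\mathbb E[\max(b,Z_j)]\le b+1+\sqrt b$. Jensen's inequality gives $\mathbb E[y]\ge|C|/(b+2\sqrt b)$. ∎

*Proof of Theorem 9.* The final occupant of slot $z_u$ is active, and each final occupant plays this role with probability $1/m$. If it is chosen, the value of $u$ is at least its weight. By Lemma 11, the expected value of $u$ is at least $(1-O(\eta))\Sigma/(mb)$. The theorem follows from Lemma 10 and $mb\le(1+O(\eta))d$. ∎

## 5 Application to Online Bipartite Matching

It remains to produce good shortlists. Let $k_u(w)$ be the number of times that offline vertex $u$ has been shortlisted by an edge of weight at least $w$. The following lemma is proved in Appendix A.

**Lemma 12.** *Let $F:\mathbb Z_{\ge0}\to\mathbb R$ be bounded, concave, and nondecreasing, with $F(0)=0$. Put $\rho:=d/(d+1)$ and*
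$$\Gamma_F:=\frac1{d+1}\sum_{k\ge1}\rho^kF(k).$$
*There is a deterministic online algorithm that shortlists at most $d$ neighbors of each online vertex and ensures*
$$\sum_u\int_0^\infty F(k_u(w))\,dw\ge\Gamma_F\cdot\mathsf{OPT}_d .$$

*Proof of Theorem 2.* Take $F(k)=\min(1,k/d)$. Then $\Gamma_F=1-\rho^d=1-1/e-O(1/d)$, and
$$\int_0^\infty F(k_u(w))\,dw=\frac{\mathsf{top}_d(u)}d .$$
The shortlists are deterministic, so we may pass them to the algorithm of Theorem 9 and assign each online vertex to the chosen neighbor. Summing over the offline vertices proves the first claim. Appendix B proves the bound for nondecreasing weights, and Appendix C proves the impossibility results. ∎

## References

[1] G. Aggarwal, G. Goel, C. Karande, A. Mehta. Online vertex-weighted bipartite matching and single-bid budgeted allocations. SODA 2011.

[2] G. Blanc, M. Charikar. Multiway online correlated selection. FOCS 2021.

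[3] J. Blikstad, O. Svensson, R. Vintan, D. Wajc. Online edge coloring is (nearly) as easy as offline. STOC 2024.

[4] P. J. Burke. The output of a queuing system. *Operations Research*, 1956.

[5] I. R. Cohen, D. Wajc. Randomized online matching in regular graphs. SODA 2018.

[6] N. R. Devanur, Z. Huang, N. Korula, V. Mirrokni, Q. Yan. Whole-page optimization and submodular welfare maximization with online bidders. *ACM TEAC*, 2016.

[7] M. Fahrbach, Z. Huang, R. Tao, M. Zadimoghaddam. Edge-weighted online bipartite matching. FOCS 2020.

[8] A. Farhadi, M. Hajiaghayi. A 0.6-competitive algorithm for edge-weighted online bipartite matching with free disposal. arXiv:2611.06896, 2026.

[9] J. Feldman, N. Korula, V. Mirrokni, S. Muthukrishnan, M. Pál. Online ad assignment with free disposal. WINE 2009.

[10] R. Gao, Z. He, Z. Huang, Z. Nie, B. Yuan, Y. Zhong. Improved online correlated selection. FOCS 2021.

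[11] Z. Huang, K. Patton, P. Yang, J. Zhao. Online correlated exponential clocks. arXiv:2611.11133, 2026.

[12] R. M. Karp, U. V. Vazirani, V. V. Vazirani. An optimal algorithm for on-line bipartite matching. STOC 1990.

[13] Y. P. Liu, A. Sah, M. Sawhney. A Gaussian fixed point random walk. ITCS 2022.

[14] T. J. Lyons, W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque*, 1988.

[15] Y. Shin, H.-C. An. Making three out of two: Three-way online correlated selection. ISAAC 2021.

## A Proof of Lemma 12

Let $\Delta F(k):=F(k+1)-F(k)$ and $c(k):=\sum_{t\ge0}\rho^{t+1}\Delta F(k+t)$. The function $c$ is nonnegative, and it is nonincreasing because $F$ is concave. Summation by parts gives $c(0)=\Gamma_F$. The recurrence $c(k)=\rho(\Delta F(k)+c(k+1))$ can be rewritten as
$$\Delta F(k)=\big(c(k)-c(k+1)\big)+\frac{c(k)}d. \tag{3}$$

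**Algorithm.** When $v$ arrives, each neighbor $u$ makes the offer
$$\beta_{uv}:=\int_0^{w_{uv}}c(k_u(w))\,dw\ge0.$$
The shortlist $S_v$ consists of the $d$ neighbors with the largest offers, or of all neighbors if there are fewer than $d$.

**Reverse weak duality.** Define
$$P:=\sum_u\int_0^\infty F(k_u(w))\,dw,\qquad \alpha_u:=\int_0^\infty\big(\Gamma_F-c(k_u(w))\big)\,dw .$$
Each $\alpha_u$ starts at zero and never decreases. By (3), shortlisting $u$ for $v$ increases $P$ by the increase in $\alpha_u$ plus $\beta_{uv}/d$. At the end, therefore,
$$P=\sum_u\alpha_u+\frac1d\sum_v\sum_{u\in S_v}\beta_{uv}.$$

**Approximate dual feasibility.** The integrand of $\alpha_u$ is nonnegative, so $\alpha_u+\beta_{uv}\ge\Gamma_Fw_{uv}$ when $v$ arrives. This remains true afterwards.

Let $H$ have maximum degree at most $d$. The offers in $S_v$ sum to at least the offers of the neighbors of $v$ in $H$, and each $u$ lies on at most $d$ edges of $H$. Hence
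$$P\ge\frac1d\sum_{uv\in H}(\alpha_u+\beta_{uv})\ge\Gamma_F\,\frac{w(H)}d.\qquad∎$$

## B Nondecreasing Weights

Assume $d\ge50$. Give each shortlisted vertex mass $1/d$, and run the OCS of Section 3 directly on the offline vertices. For every $u$ and $w$, the appearances of $u$ with weight at least $w$ are consecutive, so Theorem 5 applies to them.

Put $\sigma:=\sqrt{2/d}$ and $s:=9\sigma$. Consider the convex decreasing function
$$g(y):=s\ln\!\big(1+e^{(1-y)/s}\big)=(1-y)^++s\ln\!\big(1+e^{-|1-y|/s}\big).$$
For $z\in[0,1]$ we have $z\ln2\le\ln(1+z)\le z$. Since $9\ln2>6$, this gives
$$(1-y)^++6\sigma e^{-|1-y|/(4\sigma)}\le g(y)\le(1-y)^++se^{-|1-y|/s}. \tag{4}$$

Use Lemma 12 with $F(k):=g(0)-g(\min(k,2d)/d)$, which is concave and nondecreasing. Suppose $k_u(w)=k\ge1$. Apply Theorem 5 to the first $\min(k,2d)$ of these appearances. By (4), vertex $u$ earns at least $w$ with probability at least
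$$1-g(\min(k,2d)/d)\ge F(k)-se^{-1/s}.$$
Since $g'\le-1/2$ on $[0,1]$, we have $F(k)\ge1/(2d)$. As $dse^{-1/s}=O(1/d)$, this probability is at least $(1-O(1/d))F(k)$. Integrating over $w$ and summing over $u$ gives
$$\mathbb E[\mathsf{ALG}]\ge(1-O(1/d))\,\Gamma_F\,\mathsf{OPT}_d .$$

Finally, $g(0)\ge1$ and (4) imply
$$\Gamma_F\ge1-\rho^d-\frac s{d+1}\sum_{k\in\mathbb Z}e^{-|d-k|/(ds)}-se^{-1/s}.$$
The sum is at most $1+2ds$, and $s^2=O(1/d)$. Thus $\Gamma_F\ge1-1/e-O(1/d)$. ∎

## C Impossibility Results

**Randomized algorithms.** We use the classical fact that, for every $\epsilon>0$, there is a distribution over unweighted graphs with perfect matchings on which no online algorithm, even a fractional one, obtains more than $(1-1/e+\epsilon)\mathsf{OPT}$ in expectation. The randomly permuted upper-triangular graphs of [12] have this property.

Replace every vertex by $d$ copies and every edge by $K_{d,d}$, and let the copies of an online vertex arrive consecutively. The blow-up of a perfect matching is $d$-regular, so $\mathsf{OPT}_d=\mathsf{OPT}$. Free disposal is of no use with unit weights, so we may assume that the algorithm builds a matching. Dividing the number of matched copies of each edge by $d$ gives an online fractional algorithm for the original graph with the same ratio. Hence that ratio is at most $1-1/e+\epsilon$.

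**Deterministic algorithms.** Take $2d$ offline vertices and unit weights. The first $d$ online vertices are adjacent to all offline vertices. Let $S$ be a set of $d$ offline vertices that contains every vertex used so far. The next $d$ online vertices are adjacent exactly to $S$. The algorithm earns at most $d$.

Joining the first group to the complement of $S$, and the second group to $S$, gives a $d$-regular spanning subgraph. Hence $\mathsf{OPT}_d=\mathsf{OPT}=2d$. ∎
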